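# A short proof of the Jordan–Hölder theorem for differential algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassidy and Singer proved that a strongly connected differential algebraic group has a subnormal series with almost simple factors, and that these factors are unique up to order and isogeny. We prove this without Schreier refinement, the Zassenhaus lemma, or any property of isogenies beyond their definition. Given two series $(G_i)$ and $(H_j)$, we take the image of $G_i\cap H_j$ in $G_i/G_{i+1}\times H_j/H_{j+1}$. Computing its dimension in two ways matches the factors, and its two projections give the isogenies.

## 1. The theorem

We work in characteristic zero, with a finite set $\Delta$ of commuting derivations and a universal $\Delta$-field $\mathbb U$. A *group* is a differential algebraic group in the sense of Kolchin [K2], not necessarily linear. Subgroups and homomorphisms are differential algebraic. The prefix "$k$-" means "defined over the $\Delta$-field $k$", and $\mathbb U$ is always assumed universal over a field of definition.

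For a group or coset space $X$, let $\tau(X)$ be its differential type and $a(X)$ its typical differential dimension. If $X$ is finite, then $\tau(X)=-1$. Otherwise $\tau(X)\ge0$ and $a(X)$ is a positive integer. We use the notions of [CS]:

- An infinite group $A$ is *strongly connected* if no proper subgroup $B$ satisfies $\tau(A/B)<\tau(A)$.
- An infinite group is *almost simple* if its proper normal subgroups all have smaller type. An infinite $k$-group is *almost $k$-simple* if its proper normal $k$-subgroups all have smaller type.
- An *isogeny* is a surjective homomorphism of strongly connected groups whose kernel has smaller type than its source. Two groups $A,B$ are *$k$-isogenous* if there are isogenies $A\leftarrow E\to B$, with the groups and maps defined over $k$.

Fix an integer $\tau\geq 0$. For $X$ of type at most $\tau$, put
$$
d(X)=\begin{cases}a(X)&\text{if }\tau(X)=\tau,\\ 0&\text{if }\tau(X)<\tau.\end{cases}
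$$

**Theorem (Cassidy–Singer).** *Let $G$ be a strongly connected group of type $\tau$.*

**(a)** *There is a series $G=G_0\rhd G_1\rhd\dots\rhd G_r=1$ such that, for $0\le i<r$:*

1. *$G_i$ is strongly connected of type $\tau$;*
2. *$d(G_i)>d(G_{i+1})$;*
3. *$G_i/G_{i+1}$ is almost simple, of type $\tau$ and typical differential dimension $d(G_i)-d(G_{i+1})$.*

**(b)** *Let $G=H_0\rhd\dots\rhd H_s=1$ be another such series, and let $k$ be any field of definition of the two series. Then $r=s$, and there is a permutation $\pi$ of $\{0,\dots,r-1\}$ such that $G_i/G_{i+1}$ is $k$-isogenous to $H_{\pi(i)}/H_{\pi(i)+1}$ for every $i$.*

**(c)** *If $G$ is a $k$-group, then (a) and (b) also hold for series of $k$-subgroups, with "almost $k$-simple" in place of "almost simple".*

Parts (a) and (b) are [CS, Theorem 2.27]. Part (c) is stated in [CS, Remarks 2.28].

### Previous proofs

The theorem is modelled on Rosenlicht's result for algebraic groups [R]. Cassidy and Singer credit Kolchin with suggesting a version of it. Their proof of (b) has four stages.

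1. Form the Schreier refinements $G_{i+1}(G_i\cap H_j)$ and $H_{j+1}(G_i\cap H_j)$.
2. Identify the factors of the refinements by the Zassenhaus lemma for differential algebraic groups.
3. Show that each original factor contributes exactly one refined factor of type $\tau$, and maps onto it by an isogeny.
4. Pass from the resulting common *quotient* of two matched factors to the common *cover* that the definition requires. This needs a fibre product construction [CS, Proposition 2.19] or the transitivity of isogeny [CS, Proposition 2.20].

Freitag's analogue for superstable groups [F] follows this proof. Wibmer's analogue for difference algebraic groups [W] also goes through equivalent refinements. I know of no proof of the theorem by another route.

### What is new

The contribution is the proof of (b). It writes down the common cover directly, and the same group gives the matching of the factors. Stages 1, 2 and 4 are replaced by the two evident exact sequences (2) below, and stage 3 reduces to one observation. We never form the refined factors or compose two isogenies. The same argument shows that isogenous groups have isogenous factors (§4), a result that [CS] derives from a separate subgroup correspondence for isogenous groups.

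Some ingredients are known. Reading a permutation from the dimensions of intersections is the classical way to describe the relative position of two flags. For abstract groups, Grätzer and Nation [GN] and Czédli and Schmidt [CzS] match composition factors through common subquotients. The subgroup $A^\circ$ below is the strong identity component of [CS]. We construct it in full, using the same injection of coset spaces as they do. No result of [CS] is assumed.

## 2. Foundations

We use the following standard facts from Kolchin's books, all of which are also used in [CS].

**(F1) Constructions** [K2, especially Chapter IV]. Subgroups satisfy the descending chain condition. Direct products, intersections, images, inverse images and quotients by normal subgroups are again groups. A homomorphism $\varphi$ on $A$ induces an isomorphism $A/\ker\varphi\cong\varphi(A)$. Coset spaces are differential algebraic homogeneous spaces, and for $S,B\le A$ the natural injection $S/(S\cap B)\to A/B$ is a morphism. These constructions preserve fields of definition.

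**(F2) Additivity** [K2, Chapter IV, §4]. If $B\le A$, then $\tau(A)=\max\{\tau(B),\tau(A/B)\}$. Moreover $a(A)=a(B)+a(A/B)$, where a term of type less than $\tau(A)$ is counted as zero.

**(F3) Invariance** [K1, Chapters II–III]. The numbers $\tau(X)$ and $a(X)$ are unchanged by isomorphisms and by $\Delta$-automorphisms of $\mathbb U$. If $X$ is defined over $k$, then $\tau(X)$ is the maximum, over $x\in X$, of the differential type of the field extension $k\langle x\rangle/k$.

**(F4) Rationality** [K1; K2]. A point $x$ fixed by every $\Delta$-embedding $k\langle x\rangle\to\mathbb U$ over $k$ is rational over $k$. A subgroup of a $k$-group that is stable under all $\Delta$-automorphisms of $\mathbb U$ over $k$ is a $k$-subgroup [K2, p. 77, Corollary 2].

By (F2), all groups and coset spaces in the proof have type at most $\tau$. For a subgroup $B\le A$ and a homomorphism $\varphi$ on $A$, we have
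$$
d(A)=d(B)+d(A/B),\qquad d(A)=d(\ker\varphi)+d(\varphi(A)).\tag{1}
$$
In particular, $d$ does not increase on passing to a subgroup or an image.

## 3. Proof of the theorem

Call a group $A$ *solid* if $d(B)<d(A)$ for every proper subgroup $B$. By (1), the solid groups are exactly the trivial group and the strongly connected groups of type $\tau$.

**Lemma.** *Every group $A$ of type at most $\tau$ has a solid subgroup $A^\circ$ that contains all its solid subgroups, and $d(A^\circ)=d(A)$. The subgroup $A^\circ$ is stable under all automorphisms of $A$, and is defined over $k$ if $A$ is.*

*Proof.* Choose $A^\circ$ minimal among the subgroups $B\le A$ with $d(B)=d(A)$. Then $A^\circ$ is solid, and $\tau(A/A^\circ)<\tau$ by (1).

Let $S\le A$ be solid. Consider the injection $f\colon S/(S\cap A^\circ)\to A/A^\circ$, defined over a field $F$, and let $x$ be a point of its source. Since $f$ is injective, any $\Delta$-embedding over $F$ that fixes $f(x)$ also fixes $x$. So $F\langle x\rangle=F\langle f(x)\rangle$ by (F4), and (F3) gives
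$$
\tau\bigl(S/(S\cap A^\circ)\bigr)\le\tau(A/A^\circ)<\tau .
$$
Thus $d(S\cap A^\circ)=d(S)$. As $S$ is solid, $S\subseteq A^\circ$.

Automorphisms of $A$ permute the solid subgroups, so they preserve the largest one. If $A$ is a $k$-group, the same is true of the $\Delta$-automorphisms of $\mathbb U$ over $k$, so $A^\circ$ is a $k$-subgroup by (F4). ∎

### Existence

Consider series $G=G_0\rhd\dots\rhd G_r=1$ of distinct solid subgroups. One such series is $G\rhd 1$. Along any of them $d$ strictly decreases, so $r\le d(G)$. Take a longest one. By (1), it remains only to show that its factors are almost simple.

Suppose that $N/G_{i+1}$ is a proper normal subgroup of $G_i/G_{i+1}$ of type $\tau$. By the Lemma, $N^\circ$ is normal in $G_i$, contains $G_{i+1}$, and satisfies $d(N^\circ)=d(N)>d(G_{i+1})$. Inserting $N^\circ$ between $G_i$ and $G_{i+1}$ gives a longer series, a contradiction. This proves (a).

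### Uniqueness

Put $A_i=G_i/G_{i+1}$ and $B_j=H_j/H_{j+1}$. Let
$$
A_{ij}\le A_i,\qquad B_{ij}\le B_j,\qquad P_{ij}\le A_i\times B_j
$$
be the images of $G_i\cap H_j$ under the natural maps. We allow $j=s$ in $A_{ij}$ and $i=r$ in $B_{ij}$.

An element $(gG_{i+1},\,gH_{j+1})$ of $P_{ij}$, with $g\in G_i\cap H_j$, has trivial first coordinate exactly when $g\in G_{i+1}\cap H_j$. It has trivial second coordinate exactly when $g\in G_i\cap H_{j+1}$. So the two projections give exact sequences
$$
1\to B_{i+1,j}\to P_{ij}\to A_{ij}\to1,
\qquad
1\to A_{i,j+1}\to P_{ij}\to B_{ij}\to1. \tag{2}
$$
Computing $d(P_{ij})$ from each of them, we find
$$
d(A_{ij})-d(A_{i,j+1})=d(B_{ij})-d(B_{i+1,j}). \tag{3}
$$
Call this number $m_{ij}$, for $0\le i<r$ and $0\le j<s$.

*The matching.* Fix $i$. Since $H_{j+1}\lhd H_j$, we have a chain
$$
A_i=A_{i0}\unrhd A_{i1}\unrhd\dots\unrhd A_{is},\qquad d(A_{is})=0<d(A_i).
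$$
The first term different from $A_i$ is normal in the almost simple group $A_i$. Hence it has $d=0$, and so do all later terms. By the left side of (3), row $i$ of the matrix $(m_{ij})$ therefore has exactly one nonzero entry, and at that entry
$$
A_{ij}=A_i,\qquad d(A_{i,j+1})=0. \tag{4}
$$
Symmetrically, by the right side of (3), each column has exactly one nonzero entry, and at that entry
$$
B_{ij}=B_j,\qquad d(B_{i+1,j})=0. \tag{5}
$$
So $r=s$, and the nonzero entries lie at the positions $(i,\pi(i))$ for a permutation $\pi$.

*The isogenies.* Let $j=\pi(i)$ and $P=P_{ij}$. By (2), (4) and (5), both projections
$$
A_i\longleftarrow P\longrightarrow B_j
$$
are surjective and have kernels with $d=0$. It remains to arrange strong connectedness.

The group $A_i$ is solid, because $A_i^\circ$ is a normal subgroup of type $\tau$ and so equals $A_i$. By (1), the image of $P^\circ$ in $A_i$ has $d$ equal to $d(P^\circ)=d(P)=d(A_i)>0$, so this image is all of $A_i$. The same holds for $B_j$. Therefore
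$$
A_i\longleftarrow P^\circ\longrightarrow B_j
$$
are isogenies of strongly connected groups. They are defined over $k$ by (F1) and the Lemma. This proves (b).

### The version over $k$

In the existence proof, take a longest series of solid $k$-subgroups, and let $N$ be a $k$-subgroup. Then $N^\circ$ is a $k$-subgroup, and the same contradiction follows. In the uniqueness proof, almost simplicity was applied only to the subgroups $A_{ij}$, $B_{ij}$, $A_i^\circ$ and $B_j^\circ$. These are all defined over $k$, so almost $k$-simplicity suffices. This proves (c). ∎

## 4. Two consequences of the proof

The permutation is explicit: $\pi(i)$ is the largest $j$ for which $G_i\cap H_j$ maps onto $G_i/G_{i+1}$.

We also obtain [CS, Corollary 2.29] without the subgroup correspondence of [CS, Proposition 2.20].

**Corollary.** *Let $G$ and $H$ be isogenous strongly connected groups, each with a series as in (a). Then the series have the same length, and their factors are isogenous up to a permutation.*

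*Proof.* Take isogenies $\varphi\colon E\to G$ and $\psi\colon E\to H$. By (F2), the three groups have the same type $\tau$. Pull both series back to $E$. The factors are unchanged, both series now start at $E$, and they end at $\ker\varphi$ and $\ker\psi$, which have $d=0$. The uniqueness proof used $G_r=H_s=1$ only to obtain $d(A_{is})=d(B_{rj})=0$. These equalities still hold by (1), so the proof applies unchanged. ∎
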